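\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\dimA}{\dim_{\mathcal{A}}}
\DeclareMathOperator{\dist}{dist}

\allowdisplaybreaks
\swapnumbers
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title[Hardy inequalities on arbitrary open sets]{Hardy inequalities in Triebel--Lizorkin spaces\\ on arbitrary open sets}
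\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the open sets $G\subset\R^n$ on which the Hardy inequality with the norm of $F^s_{pq}(\R^n)$ holds for all functions in $C_0^\infty(G)$. The criterion is a truncated Aikawa condition. For $s<1+1/p$, and in particular for the classical Hardy inequality, it is equivalent to a metric dichotomy for $\R^n\setminus G$ that involves only the number $n-sp$.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the geometry of the open sets $G\subset\R^n$ that admit a Hardy inequality in Triebel--Lizorkin spaces. Ihnatsyeva and V\"ah\"akangas \cite{IV2} considered the inequality
\begin{equation}\label{e.domain}
\int_G\frac{|f(y)|^p}{\dist(y,\partial G)^{sp}}\,dy\le C\|f\|_{F^s_{pq}(G)}^p
\end{equation}
for $1<p<\infty$, $1\le q<\infty$ and $0<s<n/p$, on domains with a compact boundary. They proved it for all $f\in F^s_{pq}(G)$ when the Aikawa dimension of $\partial G$ is less than $n-sp$, and they proved the converse when $\R^n\setminus G$ is a null set. This is the `thin' case. Functions with zero boundary values also satisfy Hardy inequalities when the complement is `fat', and in many cases that mix the two. We give one condition that is necessary and sufficient, with no assumption on the open set.

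Our main result is Theorem \ref{t.main}. We state its first order case separately, because it appears to be new even for the classical inequality
\begin{equation}\label{e.classical}
\int_G\frac{|f(y)|^p}{\dist(y,\partial G)^{p}}\,dy\le C\int_G|\nabla f(y)|^p\,dy\,,\qquad f\in C_0^\infty(G)\,.
\end{equation}
Below, $\Ha^\lambda_\infty$ is the Hausdorff content, and $N(S,t)$ is the largest number of points of $S$ with mutual distances at least $t$.

\begin{definition}
Let $0\le\alpha<n$. A closed set $E\ne\emptyset$ satisfies the \emph{uniform dichotomy at $\alpha$}, written $E\in\D(\alpha)$, if there are $\epsilon,C>0$ such that, for all $x\in E$ and $0<t<r\le1$,
\begin{equation}\label{e.dich}
\Ha^{\alpha+\epsilon}_\infty\big(E\cap B(x,2r)\big)\ge t^{\alpha+\epsilon}
\qquad\text{or}\qquad
N\big(E\cap B(x,r),t\big)\le C(r/t)^{\alpha-\epsilon}\,.
\end{equation}
If this holds for all $0<t<r<\infty$, we write $E\in\dot\D(\alpha)$. For $\alpha<0$, both classes consist of all nonempty closed sets.
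\end{definition}

\begin{theorem}\label{t.classical}
Let $1<p<\infty$ and let $G\subsetneq\R^n$ be open. Then \eqref{e.classical} holds if and only if $\R^n\setminus G\in\dot\D(n-p)$.
\end{theorem}

Which alternative holds in \eqref{e.dich} may depend on $x$, $r$ and $t$. Two extreme cases are the well known sufficient conditions: uniform fatness \cite{Anc,Lew,Wan}, and Assouad dimension less than $n-p$ \cite{KZ,Leh2}. Certain combinations of these are treated in \cite{Leh2}. Koskela and Zhong \cite{KZ} discovered that \eqref{e.classical} forces a dichotomy for the dimensions of the complement in every ball. Theorem \ref{t.classical} makes their necessary condition quantitative, and shows that it is then sufficient. A metric characterization was known for $p=n$, namely uniform perfectness, see \cite{KS}. For $p<n$, the characterizations that we know of involve the capacities of all compact subsets of $G$, or of all unions of Whitney cubes \cite{Maz,LS}; see \cite{DV2} for the fractional case.

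\medskip

We turn to general smoothness. Call $(s,p,q)$ \emph{admissible} if $0<p<\infty$, $0<q\le\infty$ and $s>n\max\{1/p-1,0\}$. Write $d_E=\dist(\cdot,E)$ and $E_t=\{d_E<t\}$.

\begin{definition}
A closed set $E\neq\emptyset$ satisfies the \emph{truncated Aikawa condition}, written $E\in\T(s,p)$, if there is $C>0$ such that
\begin{equation}\label{e.T}
\int_{B(x,r)}\frac{|P|^p}{(d_E+t)^{sp}}\,dy\le C\bigg(r^{-sp}\int_{B(x,r)}|P|^p\,dy+t^{-sp}\int_{B(x,2r)\cap E_t}|P|^p\,dy\bigg)
\end{equation}
for all $x\in E$, all $0<t<r\le1$, and all polynomials $P$ of degree at most $s$.
\end{definition}

\begin{theorem}\label{t.main}
Let $E\subset\R^n$ be closed and nonempty, and let $(s,p,q)$ be admissible.
\begin{itemize}
\item[(A)] The inequality
\begin{equation}\label{e.hardy}
\int_{\R^n}\frac{|f(y)|^p}{d_E(y)^{sp}}\,dy\le C\|f\|^p_{F^s_{pq}(\R^n)}
\end{equation}
holds for all $f\in C_0^\infty(\R^n\setminus E)$ if and only if $E\in\T(s,p)$. In that case it holds for every $f\in F^s_{pq}(\R^n)$ for which the left-hand side is finite.
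\item[(B)] If $s<1+1/p$, then $E\in\T(s,p)$ if and only if $E\in\D(n-sp)$. This equivalence fails for $s=1+1/p$.
\item[(C)] The equivalences in \textup{(A)} and \textup{(B)} remain true for the homogeneous norm of $\dot F^s_{pq}(\R^n)$, if \eqref{e.T} and \eqref{e.dich} are required for all $0<t<r<\infty$.
\end{itemize}
\end{theorem}

Thus the validity of \eqref{e.hardy} never depends on $q$, and for $s<1+1/p$ it depends only on the product $sp$. For instance, an open set admits \eqref{e.classical} with $p=2$ exactly when it admits the Hardy inequality with the Gagliardo seminorm of $W^{1/2,4}(\R^n)$. The proof also yields self-improvement.

\begin{corollary}\label{c.open}
Let $(s,p,q)$ be admissible, and suppose that \eqref{e.hardy} holds on $C_0^\infty(\R^n\setminus E)$. Then there is $\epsilon>0$ such that the same is true for all $(s',p',q')$ with $|s-s'|+|p-p'|<\epsilon$ and $0<q'\le\infty$.
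\end{corollary}

For \eqref{e.classical}, self-improvement is due to Koskela and Zhong \cite{KZ}. For bounded open sets, $0<s<1$ and $q=p>1$, it was proved by Eriksson-Bique and Kline \cite{EBK}, in metric spaces.

The next theorem concerns inequality \eqref{e.domain}, and it contains the main theorem of \cite{IV2}. We say that $G$ satisfies the \emph{measure density condition} if $|G\cap B(x,r)|\ge cr^n$ for some $c>0$ and all $x\in\partial G$, $0<r\le1$. This is the case if $\R^n\setminus G$ is a null set.

\begin{theorem}\label{t.domain}
Let $\emptyset\ne G\subsetneq\R^n$ be open, and let $(s,p,q)$ be admissible.
\begin{itemize}
\item[(A)] If $\dimA(\partial G)<n-sp$, then \eqref{e.domain} holds for all $f\in F^s_{pq}(G)$.
\item[(B)] The converse of \textup{(A)} holds for every $G$ if $sp\ge1$. If $sp<1$, it holds under the measure density condition, but it can fail for a bounded domain.
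\item[(C)] Under the measure density condition, \eqref{e.domain} holds for all $f\in C_0^\infty(G)$ if and only if $\partial G\in\T(s,p)$.
\end{itemize}
\end{theorem}

Statement (A) is close to known results, see \cite[\S13]{FJ} and \cite{DILTV}; the new content is in (B) and (C). In the cases that (B) and (C) leave out, we do not characterize \eqref{e.domain}. Example \ref{ex.comb} shows that the criterion has to be different there.

Let us mention further related work. Sufficient conditions for fractional Hardy inequalities with fat complements are given in \cite{IV1,DV1,IMV}. Polynomials enter higher order Hardy inequalities already through the polynomial capacities of Maz'ya and Wannebo \cite{Maz,Wan}. Chen, Frank, Xiao, Yang, Yuan and Zhang \cite{CFX} recently proved Hardy inequalities on all open sets, with a capacitary distance in place of $d_E$. The threshold $s=1+1/p$, and the use of linear functions to show its sharpness, appear in their work too.

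Our proofs borrow several devices. Local polynomial approximation, and the use of holes of $E$ to eliminate the parameter $q$, come from \cite{IV2,FJ}. Absorption arguments for Hardy inequalities go back to Wannebo \cite{Wan}, see also \cite{KV}. Here the small constant needed for absorption is obtained by averaging over long blocks of scales.

\section{Notation and preliminaries}

\subsection*{Basic notation}
Balls $B(x,r)$ are open, $|S|$ is the Lebesgue measure of $S$, and $\chi_S$ is its characteristic function. The set $E$ is always closed and nonempty. On $E$, the quotient $|f|^p/d_E^{sp}$ is $0$ where $f=0$ and $\infty$ elsewhere. We write $a\lesssim b$ for $a\le Cb$. \emph{Constants depend on $E$ only through the constants in the hypotheses.} We often use that, for $\sigma,t>0$,
\begin{equation}\label{e.layers}
\sum_{\rho\in\{t,2t,4t,\dots\}}\rho^{-\sigma}\chi_{E_\rho}\simeq(d_E+t)^{-\sigma}\,.
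\end{equation}

Given $x\in E$ and $0<t<r$, we fix smooth functions $\varphi,\psi\colon\R^n\to[0,1]$ such that
\begin{equation}\label{e.cutoff}
\begin{aligned}
&\varphi=1\text{ on }B(x,5r/4)\,,&&\operatorname{supp}\varphi\subset B(x,3r/2)\,,&&|\partial^\gamma\varphi|\le C_\gamma r^{-|\gamma|}\,,\\
&\psi=1\text{ on }E_{t/4}\,,&&\operatorname{supp}\psi\subset E_t\,,&&|\partial^\gamma\psi|\le C_\gamma t^{-|\gamma|}\,.
\end{aligned}
\end{equation}
The function $\psi$ is a mollification of $\chi_{E_{t/2}}$.

\subsection*{Aikawa dimension and separated sets}
We let $\dimA(E)$ be the infimum of those $\beta\in(0,n]$ for which
$\int_{B(x,r)}d_E^{\beta-n}\,dy\lesssim r^\beta$ for all $x\in E$ and $0<r\le1$. For compact boundaries, this is the Aikawa dimension used in \cite{IV2}.

For $\sigma>0$ we write $E\in\T_0(\sigma)$ if \eqref{e.T} holds for constant $P$ and $sp=\sigma$, that is, if
\begin{equation}\label{e.T0}
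\int_{B(x,r)}(d_E+t)^{-\sigma}\,dy\lesssim r^{n-\sigma}+t^{-\sigma}|B(x,2r)\cap E_t|\,,\qquad x\in E\,,\ 0<t<r\le1\,.
\end{equation}

The content $\Ha^\lambda_\infty(S)$ is the infimum of $\sum_ir_i^\lambda$ over countable covers of $S$ by balls $B(x_i,r_i)$. A set is \emph{$t$-separated} if its points have mutual distances at least $t$. The balls of radius $t$ centred in a maximal $t$-separated subset of $S$ cover $S$, so $\Ha^\lambda_\infty(S)\le t^\lambda N(S,t)$. The number $N(S,t)$ is monotone and subadditive in $S$, and non-increasing in $t$. For $\kappa\ge1$, comparing volumes gives
\[
N(B(x,\kappa t),t)\le(1+2\kappa)^n\,,\qquad N(S,t)\le(1+2\kappa)^nN(S,\kappa t)\,.
\]
When $\sigma$ is given, we put $\alpha=n-\sigma$ and $m(S,t)=t^\alpha N(E\cap S,t)$. Comparing volumes again,
\begin{equation}\label{e.vol}
m(B(x,R),t)\lesssim t^{-\sigma}|E_t\cap B(x,R+t)|\,,\qquad
t^{-\sigma}|E_t\cap B(x,R)|\lesssim m(B(x,R+t),t)\,.
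\end{equation}

\subsection*{Polynomials}
Let $\Pol_{k-1}$ be the space of polynomials of degree less than $k$. If $P\in\Pol_{k-1}$, $\kappa\ge1$, and $S\subset B(x,r)$ satisfies $|S|\ge cr^n$, then
\begin{equation}\label{e.remez}
\max_\gamma\sup_{B(x,\kappa r)}\big|r^{|\gamma|}\partial^\gamma P\big|^p\le C(n,k,p,\kappa,c)\,r^{-n}\int_S|P|^p\,dy\,.
\end{equation}
This follows from the Remez inequality of Brudnyi and Ganzburg \cite{BG} and the equivalence of norms on $\Pol_{k-1}$.

We call a measurable set $A$ \emph{$E$-regular} if $|A\cap B(x,r)|\ge cr^n$ for some $c>0$ and all $x\in E$, $0<r\le1$. We need two cases: $A=\R^n$, and $A=G$ with $E=\partial G$.

\begin{lemma}\label{l.poly}
Let $A$ be $E$-regular and $\kappa\ge1$. For $P\in\Pol_{k-1}$, $0<t\le1$ and every ball $B(x,R)$,
\[
\int_{B(x,R)\cap E_{\kappa t}}\ \sup_{B(y,\kappa t)}|P|^p\,dy\lesssim\int_{A\cap E_t\cap B(x,R+(\kappa+1)t)}|P|^p\,dy\,.
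\]
\end{lemma}

\begin{proof}
Given $y\in E_{\kappa t}$, choose $z\in E$ with $|z-y|<\kappa t$. By \eqref{e.remez} with $S=A\cap B(z,t)$,
\[
\sup_{B(y,\kappa t)}|P|^p\lesssim t^{-n}\int_{A\cap E_t\cap B(y,(\kappa+1)t)}|P|^p\,.
\]
Integrate in $y$ and apply Fubini's theorem.
\end{proof}

\subsection*{Function spaces}
For the spaces $F^s_{pq}=F^s_{pq}(\R^n)$ and $\dot F^s_{pq}$ we refer to \cite{T1,T2}. The space $F^s_{pq}(G)$ consists of the restrictions $f=g|_G$ of functions $g\in F^s_{pq}$, and $\|f\|_{F^s_{pq}(G)}$ is the infimum of $\|g\|_{F^s_{pq}}$ over all such $g$. For $f\in L^p(\R^n)$ and an integer $k\ge1$, put
\[
f^\sharp_{s,k}(z)=\sup_{0<r\le6}\ \inf_{P\in\Pol_{k-1}}r^{-s}\bigg(r^{-n}\int_{B(z,r)}|f-P|^p\,dy\bigg)^{1/p}.
\]

Let $(s,p,q)$ be admissible and $k>s$. We need three standard facts. The embedding $F^s_{pq}\subset F^s_{p\infty}$ and the characterization of $F^s_{p\infty}$ by oscillations \cite[\S3.5.1]{T2} give
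\begin{equation}\label{e.sharp}
\|f\|_p+\|f^\sharp_{s,k}\|_p\lesssim\|f\|_{F^s_{pq}}\,.
\end{equation}
(The radii $1\le r\le6$ contribute at most $C\|f\|_p$.) Next, with $u=\min\{p,q\}$, the embedding $B^s_{pu}\subset F^s_{pq}$ and the characterization of $B^s_{pu}$ by differences \cite[\S2.3.2, \S2.5.12]{T1} give
\[
\|g\|_{F^s_{pq}}\lesssim\|g\|_p+\bigg(\int_{\R^n}|h|^{-su-n}\|\Delta_h^kg\|_p^u\,dh\bigg)^{1/u},\qquad g\in C_0^\infty(\R^n)\,.
\]
Let $g_t^*(y)=\max\{t^{|\gamma|}|\partial^\gamma g(z)|:|z-y|\le t,\ |\gamma|\le k\}$. Then $\|\Delta_h^kg\|_p\lesssim\min\{1,|h|/t\}^k\|g^*_t\|_p$, and therefore
\begin{equation}\label{e.bump}
\|g\|_{F^s_{pq}}\lesssim t^{-s}\|g_t^*\|_p\,,\qquad0<t\le1\,.
\end{equation}
Finally, $\|g\|_{F^s_{pq}}\simeq\|g\|_p+\|g\|_{\dot F^s_{pq}}$ by \cite[\S2.3.3]{T2}. By homogeneity, this gives
\begin{equation}\label{e.scale}
\lambda^{n-sp}\|g(\lambda\,\cdot)\|^p_{F^s_{pq}}\simeq\lambda^{-sp}\|g\|_p^p+\|g\|^p_{\dot F^s_{pq}}\,,\qquad\lambda>0\,.
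\end{equation}

\section{Proof of Theorem \ref{t.classical}}

The proof rests on two propositions, one analytic and one geometric. We state them in the generality needed for Theorem \ref{t.main}.

\subsection*{Localization}
The first proposition passes from polynomials to arbitrary functions. For each integer $a\ge0$, fix a maximal $2^{-a-1}$-separated subset $X_a$ of $E$. The balls $B(x,2^{-a})$, $x\in X_a$, cover $E_{2^{-a-1}}$, and no point lies in more than $17^n$ of the balls $B(x,2^{2-a})$.

\begin{proposition}\label{p.local}
Let $s,p>0$, $\sigma=sp$, $k\ge1$, $\theta\in\{0,1\}$, and let $A$ be $E$-regular. Let $\Lambda\ge(1-2^{-\sigma})^{-1}$, and let $K\ge4^{p+1}17^n\Lambda$ be an integer. Suppose that
\begin{equation}\label{e.block}
\sum_{j=1}^K2^{j\sigma}\int_{A\cap B(x,r)\cap E_{2^{-j}r}}|P|^p
\le\Lambda\bigg(\int_{A\cap B(x,r)}|P|^p+\theta\,2^{K\sigma}\int_{A\cap B(x,4r)\cap E_{2^{-K}r}}|P|^p\bigg)
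\end{equation}
for all $x\in E$, $0<r\le1$ and $P\in\Pol_{k-1}$. Let $f\in L^p(\R^n)$; if $\theta=1$, assume also that $\int_A|f|^pd_E^{-\sigma}<\infty$. Then
\[
\int_A\frac{|f|^p}{d_E^\sigma}\,dy\lesssim\|f\|_p^p+\sum_{a=0}^\infty\sum_{x\in X_a^*}e_{a,x}\lesssim\|f\|_p^p+\|f^\sharp_{s,k}\|_p^p\,,
\]
where
\[
X_a^*=\{x\in X_a:B(x,2^{-a})\not\subset E_{2^{-a-K}}\}\,,\qquad
e_{a,x}=2^{a\sigma}\inf_{P\in\Pol_{k-1}}\int_{B(x,2^{2-a})}|f-P|^p\,dy\,.
\]
\end{proposition}

\begin{proof}
Fix $a\ge0$ and $x\in X_a$, and put $r=2^{-a}$. We claim that
\begin{equation}\label{e.blockf}
\begin{split}
&\sum_{j=1}^K2^{j\sigma}\int_{A\cap B(x,r)\cap E_{2^{-j}r}}|f|^p\\
&\qquad\le4^p\Lambda\bigg(\int_{A\cap B(x,r)}|f|^p+\theta\,2^{K\sigma}\int_{A\cap B(x,4r)\cap E_{2^{-K}r}}|f|^p\bigg)+Cr^\sigma e_{a,x}\,\chi_{X_a^*}(x)\,,
\end{split}
\end{equation}
where $C$ may depend on $K$. If $x\in X_a^*$, we insert $|f|^p\le2^p(|P|^p+|f-P|^p)$ on the left, apply \eqref{e.block}, insert $|P|^p\le2^p(|f|^p+|f-P|^p)$, and take the infimum over $P$. Suppose then that $B(x,r)\subset E_{2^{-K}r}$. In this case $\theta=1$, since otherwise \eqref{e.block} with $P=1$ would give $K\le\Lambda$. The claim now follows from $\sum_{j=1}^K2^{j\sigma}\le\Lambda2^{K\sigma}$.

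Put $M_i=2^{i\sigma}\int_{A\cap E_{2^{-i}}}|f|^p$. Then $M_i\le2^{i\sigma}\|f\|_p^p$ and $\sum_{i\ge0}M_i\simeq\int_{A\cap E_1}|f|^pd_E^{-\sigma}$. Multiply \eqref{e.blockf} by $2^{a\sigma}$ and sum over $x\in X_a$. Since $B(x,r)\subset E_r$ and $4^p17^n\Lambda\le K/4$, we get
\[
\sum_{j=1}^KM_{a+j}\le\frac K4\,(M_a+\theta M_{a+K})+C\sum_{x\in X_a^*}e_{a,x}\,.
\]
Now sum over $a=0,\dots,J$, where $J\ge K$. Each $M_i$ with $K\le i\le J$ occurs $K$ times on the left, so
\[
\sum_{i=K}^JM_i\le\frac14\sum_{i=K}^JM_i+\frac\theta4\sum_{i=K}^{J+K}M_i+C\|f\|_p^p+C\sum_{a=0}^\infty\sum_{x\in X_a^*}e_{a,x}\,.
\]
We absorb the first sum on the right and let $J\to\infty$. If $\theta=1$, the series $\sum_iM_i$ converges by assumption, so the second sum can then be absorbed too. As $d_E\ge1$ outside $E_1$, the first inequality follows.

For the second inequality, let $x\in X_a^*$ and $r=2^{-a}$. Choose $y\in B(x,r)$ with $d_E(y)\ge2^{-K}r$, and put $H_{a,x}=B(y,2^{-K-1}r)\subset B(x,2r)$. If $z\in H_{a,x}$, then $B(x,4r)\subset B(z,6r)$, and so $e_{a,x}\lesssim r^nf^\sharp_{s,k}(z)^p$. Hence $e_{a,x}\lesssim\int_{H_{a,x}}(f^\sharp_{s,k})^p$. On $H_{a,x}$ we have $2^{-a-K-1}<d_E<2^{1-a}$. Thus no point lies in more than $(K+2)17^n$ of these balls, and summation completes the proof.
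\end{proof}

\begin{remark}\label{r.apply}
Suppose that \eqref{e.T} holds for all $P\in\Pol_{k-1}$ and that $A$ is $E$-regular. By \eqref{e.layers} and \eqref{e.T} with $t=2^{-K}r$, the left-hand side of \eqref{e.block} is at most a constant multiple of
\[
\int_{B(x,r)}|P|^p+2^{K\sigma}\int_{B(x,2r)\cap E_t}|P|^p\,.
\]
By \eqref{e.remez} and Lemma \ref{l.poly}, inequality \eqref{e.block} then holds with $\theta=1$ and a constant $\Lambda$ that is \emph{independent of $K$}. Choosing $K$ large, we can apply Proposition \ref{p.local}.
\end{remark}

\subsection*{The dichotomy}
The geometric part of the argument is the following equivalence.

\begin{proposition}\label{p.dich}
Let $\sigma>0$ and $\alpha=n-\sigma$. Then $E\in\T_0(\sigma)$ if and only if $E\in\D(\alpha)$.
\end{proposition}

We prepare the proof with two lemmas. The first is a convexity property of $m$ across three scales, and its proof is a hole-filling iteration.

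\begin{lemma}\label{l.three}
Let $E\in\T_0(\sigma)$. There are $C_0>0$ and $0<b<1$ such that
\[
m(B(x,r),2^{-K}r)\le C_0b^K\big(r^\alpha+m(B(x,11r),4^{-K}r)\big)
\]
for all $x\in E$, $0<r\le1/2$ and integers $K\ge1$.
\end{lemma}

\begin{proof}
Put $\rho_j=2^{-j}r$ and $B_j=B(x,r+10\rho_j)$. For $0\le i\le K$, put
\[
\mu_i=m(B_i,\rho_i)+m(B_i,\rho_{2K-i})\,,\qquad S_i=\mu_i+\dots+\mu_K\,.
\]
Fix $0\le i<K$, let $t=\rho_{2K-i}$, and let $Y$ be a maximal $\rho_i$-separated subset of $E\cap B_{i+1}$. For $y\in Y$, inequalities \eqref{e.vol}, \eqref{e.layers} and \eqref{e.T0} give
\[
\sum_{j=i}^{2K-i}m(B(y,\rho_i),\rho_j)\lesssim\int_{B(y,2\rho_i)}(d_E+t)^{-\sigma}\lesssim\rho_i^\alpha+t^{-\sigma}|E_t\cap B(y,4\rho_i)|\,.
\]
The balls $B(y,4\rho_i)$ have bounded overlap and lie in $B(x,r+9\rho_i)$. Summing over $Y$ and using \eqref{e.vol}, we obtain
\[
S_{i+1}\le2\sum_{j=i}^{2K-i}m(B_{i+1},\rho_j)\le C_1\mu_i=C_1(S_i-S_{i+1})\,,
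\]
where $C_1$ does not depend on $i$ or $K$. Hence $S_{i+1}\le bS_i$ with $b=C_1/(1+C_1)$, and $\mu_K\le b^{K-1}S_1\le C_1b^{K-1}\mu_0$. Since $m(B_0,r)\le23^nr^\alpha$, this proves the lemma.
\end{proof}

Let $E\in\T_0(\sigma)$ with $\alpha\ge0$. We fix $K$ so large that the numbers
\[
\eta=C_0b^K\,,\qquad R=12\big((K+2)n+2\big)
\]
satisfy $4\eta(2R+1)^n\le1$. Put $\delta=2^{-K}$ and $\epsilon=1/K$, so that $\delta^\epsilon=1/2$. For $x\in E$ and $0<r\le1/2$, let
\[
V(x,r)=m(B(x,r),\delta r)\,,\qquad\text{so that}\qquad V(x,r)\le2^{(K+2)n}r^\alpha\,.
\]
The pair $(x,r)$ is \emph{heavy} if $V(x,r)\ge r^\alpha/2$, and \emph{light} otherwise.

\begin{lemma}\label{l.heavy}
There is $0<c_0\le1$ such that $\Ha^{\alpha+\epsilon}_\infty(E\cap B(x,2Rr))\ge(c_0r)^{\alpha+\epsilon}$ whenever $(x,r)$ is heavy.
\end{lemma}

\begin{proof}
Let $(x,r)$ be heavy and let $Y$ be a maximal $\delta r$-separated subset of $E$. We first show that
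\begin{equation}\label{e.branch}
V(x,r)\le2\eta\sum_{\substack{y\in Y\cap B(x,Rr)\\(y,\delta r)\text{ heavy}}}V(y,\delta r)\,.
\end{equation}
Starting from $x$, move to a point of $E$ at distance less than $12r$ where $V(\cdot,r)$ is more than twice as large, for as long as this is possible. By the bounds on $V$, there are at most $(K+2)n+1$ moves. The final point $x'$ satisfies $B(x',12r)\subset B(x,Rr)$ and $V(x',r)\ge V(x,r)\ge r^\alpha/2$. Moreover, $V(z,r)\le2V(x',r)$ for all $z\in E\cap B(x',12r)$, and therefore
\[
m(B(x',12r),\delta r)\le2\cdot25^n\,V(x',r)\,.
\]
By subadditivity, $m(B(x',11r),\delta^2r)\le\sum_{y\in Y\cap B(x',12r)}V(y,\delta r)$. The light pairs contribute at most $\frac12m(B(x',12r),\delta r)\le25^nV(x',r)$ to this sum. If $\Sigma$ is the sum in \eqref{e.branch}, Lemma \ref{l.three} gives
\[
V(x',r)\le\eta\big((2+25^n)V(x',r)+\Sigma\big)\le\tfrac12V(x',r)+\eta\Sigma\,,
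\]
and \eqref{e.branch} follows.

Next we distribute mass on $E$. Let $r_l=\delta^lr$ and $Y_0=\{x\}$, and for $l\ge1$ let $Y_l$ be a maximal $r_l$-separated subset of $E$. Define a Markov chain $\xi_l\in Y_l$ as follows. Given $\xi_l=y$, choose $\xi_{l+1}$ among the points $z\in Y_{l+1}\cap B(y,Rr_l)$ for which $(z,r_{l+1})$ is heavy, with probability proportional to $V(z,r_{l+1})$. By \eqref{e.branch} such points exist, and the transition probability is at most $2\eta V(z,r_{l+1})/V(y,r_l)$. Each $z$ can be reached from at most $(2R+1)^n$ points $y\in Y_l$. By induction,
\[
\mathbb P(\xi_l=z)\le2^{-l}\,\frac{V(z,r_l)}{V(x,r)}\lesssim\delta^{l(\alpha+\epsilon)}\,,\qquad z\in Y_l\,.
\]
The chain converges to a point $\xi\in E$ with $|\xi-\xi_l|<2Rr_l$ for all $l\ge0$. If $r_{l+1}<\rho\le r_l$ and $\xi\in B(w,\rho)$, then $\xi_l$ is one of the boundedly many points of $Y_l\cap B(w,(2R+1)r_l)$. Hence $\mathbb P(\xi\in B(w,\rho))\lesssim(\rho/r)^{\alpha+\epsilon}$. This bound is trivial for $\rho>r$. Summing it over a cover of $E\cap B(x,2Rr)$ proves the lemma.
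\end{proof}

\begin{proof}[Proof of Proposition \ref{p.dich}]
Suppose that $E\in\T_0(\sigma)$; we may assume that $\alpha\ge0$. Let $x\in E$ and $0<t<r\le1$ be such that the first alternative in \eqref{e.dich} fails, with $\epsilon$ as above. Put $S=E\cap B(x,r)$ and $r_0=r/(2R)$. By Lemma \ref{l.heavy}, every pair $(y,\rho)$ with $y\in S$ and $t/c_0\le\rho\le r_0$ is light. This means that $N(E\cap B(y,\rho),\delta\rho)<\delta^{\epsilon-\alpha}$, and so
\[
N(S,\delta\rho)\le\delta^{\epsilon-\alpha}N(S,\rho)\,,\qquad t/c_0\le\rho\le r_0\,.
\]
Let $l\ge0$ be the least integer with $\delta^lr_0<t/c_0$. Then $\delta^lr_0\simeq t$, and iteration yields
\[
N(S,t)\lesssim N(S,\delta^lr_0)\le\delta^{l(\epsilon-\alpha)}N(S,r_0)\lesssim(r/t)^{\alpha-\epsilon}\,.
\]
Thus $E\in\D(\alpha)$.

Conversely, let $E\in\D(\alpha)$. If $\alpha\ge0$, let $\epsilon$ and $C$ now be the constants in \eqref{e.dich}, and choose $0<\delta<1$ with $C\delta^\epsilon\le1/2$. If $\alpha<0$, take $\delta=1/2$. In proving \eqref{e.T0} we may assume that $t<r/4$. Put
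\[
B=B(x,5r/4)\,,\qquad r_l=\delta^lr/4\,,\qquad W=t^{-\sigma}|E_t\cap B(x,2r)|\,,
\]
and let $L$ be the largest index with $r_L\ge t$. Splitting the integral according to the size of $d_E$ and using \eqref{e.vol}, we get
\[
\int_{B(x,r)}(d_E+t)^{-\sigma}\lesssim r^\alpha+\sum_{l=0}^Lr_l^{-\sigma}|E_{r_l}\cap B(x,r)|\lesssim r^\alpha+\sum_{l=0}^Lm(B,r_l)\,.
\]
If $\alpha<0$, then $m(B,r_l)\le(r_l/t)^\alpha m(B,t)\lesssim(r_l/t)^\alpha W$, so the last sum is at most a constant times $W$.

Let $\alpha\ge0$ and $l<L$. For each point $y$ of a maximal $r_l$-separated subset of $E\cap B$, apply \eqref{e.dich} to $(y,r_l,r_{l+1})$ in place of $(x,r,t)$. The second alternative gives $m(B(y,r_l),r_{l+1})\le r_l^\alpha/2$. The first gives $r_{l+1}^{\alpha+\epsilon}\le t^\epsilon m(B(y,2r_l),t)$, and then
\[
m(B(y,r_l),r_{l+1})\lesssim r_l^\alpha\lesssim(t/r_l)^\epsilon\,t^{-\sigma}|E_t\cap B(y,3r_l)|\,.
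\]
The balls $B(y,3r_l)$ lie in $B(x,2r)$ and have bounded overlap. Therefore
\[
m(B,r_{l+1})\le\tfrac12m(B,r_l)+C'(t/r_l)^\epsilon W\,.
\]
Summing over $l<L$ gives $\sum_{l=0}^Lm(B,r_l)\lesssim m(B,r_0)+W\lesssim r^\alpha+W$, as required.
\end{proof}

\subsection*{The classical Hardy inequality}
We now combine the two propositions.

\begin{proof}[Proof of Theorem \ref{t.classical}]
Let $E=\R^n\setminus G$, so that $d_E=\dist(\cdot,\partial G)$ in $G$. By Proposition \ref{p.dich}, applied to the sets $\lambda^{-1}E$ with $\lambda\ge1$, we have $E\in\dot\D(n-p)$ exactly when \eqref{e.T0} holds with $\sigma=p$ for all $0<t<r<\infty$.

If \eqref{e.classical} holds, we obtain this condition by taking $f=\varphi(1-\psi)$, with $\varphi$ and $\psi$ from \eqref{e.cutoff}.

Conversely, assume the condition and let $f\in C_0^\infty(G)$. Put $u=\max\{1,np/(n+p)\}<p$. By the Sobolev--Poincar\'e inequality, $(f^\sharp_{1,1})^u$ is dominated by the Hardy--Littlewood maximal function of $|\nabla f|^u$. Hence $\|f^\sharp_{1,1}\|_p\lesssim\|\nabla f\|_p$. Apply Remark \ref{r.apply} and Proposition \ref{p.local}, with $s=k=1$ and $A=\R^n$, to $\lambda^{-1}E$ and $f(\lambda\,\cdot)$. After a change of variables,
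\[
\int_G|f|^pd_E^{-p}\,dy\lesssim\lambda^{-p}\|f\|_p^p+\|\nabla f\|_p^p\,.
\]
It remains to let $\lambda\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{t.main}}

In this section and the next, $\sigma=sp$ and $k=\lfloor s\rfloor+1$.

\subsection*{Proof of Statement (A)}
Statement (A) is the case $A=\R^n$ of the following result.

\begin{proposition}\label{p.A}
Let $(s,p,q)$ be admissible and let $A$ be $E$-regular. If
\begin{equation}\label{e.hardyA}
\int_A|f|^pd_E^{-\sigma}\,dy\lesssim\|f\|_{F^s_{pq}}^p
\end{equation}
for all $f\in C_0^\infty(\R^n\setminus E)$, then $E\in\T(s,p)$. If $E\in\T(s,p)$, then \eqref{e.hardyA} holds for every $f\in F^s_{pq}$ for which the left-hand side is finite.
\end{proposition}

\begin{proof}
The second assertion follows from Remark \ref{r.apply}, Proposition \ref{p.local} and \eqref{e.sharp}.

To prove the first, fix $x$, $r$, $t$ and $P$ as in \eqref{e.T}, and let $\Phi$ be the expression in parentheses there. We may assume that $t<r/16$, since otherwise \eqref{e.T} is trivial. Take $\varphi$ and $\psi$ from \eqref{e.cutoff}. The function
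\[
f=P\varphi-P\varphi\psi
\]
belongs to $C_0^\infty(\R^n\setminus E)$ and equals $P$ on $B(x,5r/4)\setminus E_t$. By \eqref{e.bump} at scale $r$ and by \eqref{e.remez}, we have $\|P\varphi\|_{F^s_{pq}}^p\lesssim r^{-\sigma}\int_{B(x,r)}|P|^p$. The function $(P\varphi\psi)^*_t$ vanishes outside $E_{2t}\cap B(x,3r/2+t)$, and its value at $y$ is at most $C\sup_{B(y,2t)}|P|$. By \eqref{e.bump} at scale $t$, and by Lemma \ref{l.poly} with $\R^n$ in place of $A$,
\[
\|P\varphi\psi\|^p_{F^s_{pq}}\lesssim t^{-\sigma}\int_{B(x,2r)\cap E_t}|P|^p\,.
\]
We apply \eqref{e.hardyA} to $f$, and use the bound $(d_E+t)^{-\sigma}\le t^{-\sigma}$ on $E_t$. This gives
\begin{equation}\label{e.onA}
\int_{A\cap B(x,5r/4)}|P|^p(d_E+t)^{-\sigma}\lesssim\Phi\,.
\end{equation}
It remains to remove $A$. Let $\rho$ run through the numbers $2^it\le r/8$ with $i\ge0$. Then $(d_E+t)^{-\sigma}\lesssim r^{-\sigma}+\sum_\rho\rho^{-\sigma}\chi_{E_\rho}$. By Lemma \ref{l.poly}, \eqref{e.layers} and \eqref{e.onA},
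\[
\sum_\rho\rho^{-\sigma}\int_{B(x,r)\cap E_\rho}|P|^p\lesssim\sum_\rho\rho^{-\sigma}\int_{A\cap B(x,5r/4)\cap E_\rho}|P|^p\lesssim\Phi\,.
\]
Inequality \eqref{e.T} follows.
\end{proof}

\subsection*{Proof of Statement (B)}
Clearly $\T(s,p)\subset\T_0(\sigma)$. In view of Proposition \ref{p.dich}, the equivalence in (B) reduces to the next proposition.

\begin{proposition}
If $s<1+1/p$ and $E\in\T_0(\sigma)$, then $E\in\T(s,p)$.
\end{proposition}

\begin{proof}
After a dilation, it suffices to prove \eqref{e.T} for $r=1$. We first note that
\begin{equation}\label{e.anyball}
\int_{B(y,\rho)}(d_E+t)^{-\sigma}\lesssim\rho^{n-\sigma}+t^{-\sigma}|E_t\cap B(y,8\rho)|\,,\qquad y\in\R^n\,,\ 0<\rho\le1/3\,,\ t>0\,.
\end{equation}
This is trivial if $t\ge\rho$ or $d_E(y)\ge2\rho$. Otherwise apply \eqref{e.T0} to $B(z,3\rho)$, where $z\in E\cap B(y,2\rho)$.

Let $P\in\Pol_{k-1}$ be non-constant, with $\sup_{B(x,1)}|P|=1$. Let $Z\subset\mathbb C^n$ be its complex zero set, and put $h(y)=\min\{1,\dist(y,Z)\}$ for $y\in\R^n$. If $y\in\R^n\setminus Z$ and $v\in\R^n$ is a unit vector, then
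\begin{equation}\label{e.factor}
P(y+\zeta v)=P(y)\prod_i(1-\zeta/\zeta_i)\,,\qquad|\zeta_i|\ge h(y)\,,
\end{equation}
with fewer than $k$ factors. In particular, $|P|\simeq|P(y)|$ on $B(y,h(y)/2)$.

We claim that
\begin{equation}\label{e.tube}
|\{y\in B(x,2):h(y)<\tau\}|\lesssim\tau\,,\qquad0<\tau\le1\,.
\end{equation}
Fix a finite set of unit vectors $v$ such that, for each $1\le j<k$, the operators $(v\cdot\nabla)^j$ span the derivatives of order $j$. If $0<h(y)<\tau$, then Taylor's formula, evaluated at a nearest point of $Z$, gives $|P(y)|\lesssim\tau^j|(v\cdot\nabla)^jP(y)|$ for some such $v$ and $j$. By \eqref{e.factor}, this forces $|\zeta_i|\lesssim\tau$ for some $i$. On each line parallel to $v$, the points $y\notin Z$ with this property lie in fewer than $k$ intervals of length $C\tau$. Since $|Z\cap\R^n|=0$, Fubini's theorem gives \eqref{e.tube}.

The gradient of $P$ is uniformly bounded on the complex ball of radius $3$ about $x$, so $|P|\lesssim h$ on $B(x,2)$. Our assumption means that $p-\sigma>-1$. Hence \eqref{e.tube} yields
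\[
\int_{B(x,2)}|P|^ph^{-\sigma}\lesssim\int_{B(x,2)}h^{p-\sigma}\lesssim1\lesssim\int_{B(x,1)}|P|^p\,.
\]

The function $h$ is $1$-Lipschitz. By the $5r$-covering lemma, there are points $y_i\in B(x,1)\setminus Z$ such that the balls $B(y_i,h(y_i)/16)$ cover $B(x,1)\setminus Z$, while the balls $B_i=B(y_i,h(y_i)/2)\subset B(x,2)$ have bounded overlap. On $B_i$ we have $h\simeq h(y_i)$ and $|P|\simeq|P(y_i)|$. By \eqref{e.anyball},
\begin{align*}
\int_{B(x,1)}\frac{|P|^p}{(d_E+t)^\sigma}
&\lesssim\sum_i|P(y_i)|^p\big(h(y_i)^{n-\sigma}+t^{-\sigma}|E_t\cap B_i|\big)\\
&\lesssim\int_{B(x,2)}|P|^ph^{-\sigma}+t^{-\sigma}\int_{B(x,2)\cap E_t}|P|^p\,.
\end{align*}
The last two displays give \eqref{e.T}.
\end{proof}

For $s=1+1/p$, let $E$ be the hyperplane $\{y_n=0\}$. Then $E\in\D(n-sp)$, because $n-sp<n-1$. Take $x=0$, $r=1$ and $P(y)=y_n$ in \eqref{e.T}. As $t\to0$, the left-hand side grows like $\log(1/t)$, and the right-hand side stays bounded. Hence $E\notin\T(s,p)$, and (B) is proved.

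\subsection*{Proof of Statement (C)}
By \eqref{e.scale} and a change of variables, the homogeneous inequality holds on $C_0^\infty(\R^n\setminus E)$ if and only if the sets $\lambda^{-1}E$, $\lambda\ge1$, admit \eqref{e.hardy} with a common constant. Likewise, \eqref{e.T} or \eqref{e.dich} holds for all radii if and only if these sets satisfy it for $r\le1$ with common constants. All implications in (A) and (B) were proved with uniform control of the constants, so (C) follows.

\subsection*{Self-improvement}
The point is that Proposition \ref{p.local} needs \eqref{e.block} for just one value of $K$.

\begin{proof}[Proof of Corollary \ref{c.open}]
By statement (A) and Remark \ref{r.apply}, there is $\Lambda\ge(1-2^{-\sigma/2})^{-1}$ such that \eqref{e.block} holds with $A=\R^n$ and $\theta=1$, for every $K$. Fix $K\ge4^{p+2}17^n\cdot2\Lambda$. Normalize $P$ so that $\sup_{B(x,4r)}|P|=1$, and divide \eqref{e.block} by $r^n$. As $(s',p')\to(s,p)$, we have $u^{p'}\to u^p$ uniformly for $0\le u\le1$. So both sides, written for $(s',p')$, converge to their values at $(s,p)$, uniformly in $x$, $r$ and $P$. By \eqref{e.remez}, the right-hand side is bounded away from zero. Hence \eqref{e.block} holds with the constant $2\Lambda$ for all $(s',p')$ near $(s,p)$. We may also assume that $p'\le p+1$, $s'p'\ge\sigma/2$, $s'<k$, and that $(s',p',q')$ is admissible. Proposition \ref{p.local} and \eqref{e.sharp} now give the claim.
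\end{proof}

\section{Proof of Theorem \ref{t.domain}}

Here $E=\partial G$. The measure density condition says that $G$ is $E$-regular.

\subsection*{Proof of Statement (A)}
The assumption gives $\int_{B(x,r)}d_E^{-\sigma}\lesssim r^{n-\sigma}$ for $x\in E$ and $0<r\le1$. By \eqref{e.layers} and \eqref{e.remez}, inequality \eqref{e.block} holds with $A=\R^n$, $\theta=0$, and $\Lambda$ independent of $K$. By Proposition \ref{p.local} and \eqref{e.sharp}, inequality \eqref{e.hardy} holds for every function in $F^s_{pq}$. Taking the infimum over the extensions of $f$ gives \eqref{e.domain}.

\subsection*{Proof of Statement (B)}
Suppose that \eqref{e.domain} holds for all $f\in F^s_{pq}(G)$. Then $d_E^{-\sigma}$ is integrable over $G\cap B$ for every ball $B$, and hence
\begin{equation}\label{e.null}
t^{-\sigma}|G\cap B\cap E_t|\le\int_{G\cap B\cap E_t}d_E^{-\sigma}\to0\qquad\text{as }t\to0\,.
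\end{equation}
Let $\sigma\ge1$. The Lipschitz functions $u_t=\min\{1,\dist(\cdot,\R^n\setminus G)/t\}$ converge boundedly to $\chi_G$, and $\int_B|\nabla u_t|\le t^{-1}|G\cap B\cap E_t|\to0$ by \eqref{e.null}. So the distributional gradient of $\chi_G$ vanishes, and $|\R^n\setminus G|=0$.

We may therefore assume, in both cases of (B), that $G$ is $E$-regular. Propositions \ref{p.A} and \ref{p.dich} give $E\in\D(\alpha)$, where $\alpha=n-\sigma$. By regularity and \eqref{e.null}, for every $x\in E$,
\[
t^\alpha N(E\cap B(x,2),t)\lesssim t^{-\sigma}|G\cap B(x,3)\cap E_t|\to0\qquad\text{as }t\to0\,.
\]
Thus $\alpha>0$, and the first alternative in \eqref{e.dich} never holds. The second alternative and \eqref{e.vol} give $|E_t\cap B(x,r)|\lesssim t^n(r/t)^{\alpha-\epsilon}$ for $x\in E$ and $0<t\le r\le1$. Summing over $t=2^{-j}r$, we obtain $\int_{B(x,r)}d_E^{\beta-n}\lesssim r^\beta$ whenever $\max\{\alpha-\epsilon,0\}<\beta<\alpha$. Hence $\dimA(E)<\alpha$.

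The following example completes the proof of (B).

\begin{example}\label{ex.comb}
Let $n\ge2$, $1<p=q<\infty$ and $0<\sigma=sp<1$. Then $F^s_{pp}$ is the fractional Sobolev space $W^{s,p}$, whose Gagliardo seminorm we denote by $|\cdot|_{W^{s,p}}$. For $j\ge2$ put
\[
I_j=\Big(\frac1j,\frac1{j-1}\Big)\,,\qquad J_j=\Big(\frac1j,\frac1j+|I_j|^{1/(1-\sigma)}\Big)\subset I_j\,,\qquad U=\bigcup_{j\ge2}J_j\,.
\]
Consider the bounded domain $G=(0,1)^n\cup\big(U\times(0,2)^{n-1}\big)$.

If $I$ is a bounded interval, $a\in\overline I$, and $g_I$ is the mean value of $g$ on $I$, then
\[
\int_I|g(y)-g_I|^p|y-a|^{-\sigma}\,dy\lesssim|g|^p_{W^{s,p}(I)}\,.
\]
For $|I|=1$ this follows from statement (A) for $\R\setminus\{a\}$, applied to an extension of $g-g_I$. The general case follows by scaling. Since $\int_{J_j}\dist(y,\partial J_j)^{-\sigma}\,dy\simeq|I_j|$, we get
\[
\int_U\frac{|g(y)|^p}{\dist(y,\partial U)^\sigma}\,dy\lesssim\sum_{j\ge2}\big(|g|^p_{W^{s,p}(I_j)}+|I_j|\,|g_{I_j}|^p\big)\lesssim\|g\|^p_{W^{s,p}(\R)}\,.
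\]
For $y\in G$,
\[
\dist(y,\partial G)^{-\sigma}\le\chi_U(y_1)\dist(y_1,\partial U)^{-\sigma}+\sum_{i=1}^2\chi_{(0,i)^n}(y)\dist\big(y,\partial(0,i)^n\big)^{-\sigma}\,.
\]
The two cubes are covered by statement (A), because $n-1<n-\sigma$. For the first term we use the one-dimensional estimate together with the Fubini property
$\int_{\R^{n-1}}\|g(\cdot,y')\|^p_{W^{s,p}(\R)}\,dy'\lesssim\|g\|^p_{W^{s,p}(\R^n)}$, see \cite[\S2.5.13]{T1}. Thus \eqref{e.domain} holds for all $f\in F^s_{pp}(G)$.

On the other hand, $\partial G$ contains $\{1/j\}\times(1,2)^{n-1}$ for all $j\ge2$. So it is not porous, and $\dimA(\partial G)=n$. Its Hausdorff dimension is $n-1<n-\sigma$, so the first alternative in \eqref{e.dich} never holds for $\alpha=n-\sigma$. The second cannot always hold, as this would make $\partial G$ porous. Hence $\partial G\notin\T(s,p)$, and the measure density condition cannot be omitted from (C) either.
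\end{example}

\subsection*{Proof of Statement (C)}
If $g\in C_0^\infty(\R^n\setminus\partial G)$, then $g|_G\in C_0^\infty(G)$. If $g\in F^s_{pq}$ extends a function in $C_0^\infty(G)$, then $\int_G|g|^pd_E^{-\sigma}<\infty$. Both implications therefore follow from Proposition \ref{p.A} with $A=G$.

\section{Applications}

We apply the results to weighted Hardy inequalities, and we derive a metric sufficient condition for higher smoothness. Both applications use the following lemma.

\begin{lemma}\label{l.weight}
Let $1\le p<\sigma$ and $E\in\D(n-\sigma)$. Then
\[
\int_{\R^n}|f|^pd_E^{-\sigma}\,dy\lesssim\|f\|_p^p+\int_{\R^n}|\nabla f|^pd_E^{p-\sigma}\,dy\,,\qquad f\in C_0^\infty(\R^n\setminus E)\,.
\]
\end{lemma}

\begin{proof}
By Proposition \ref{p.dich} and Remark \ref{r.apply}, we can apply Proposition \ref{p.local} with $k=1$ and $A=\R^n$. By the Poincar\'e inequality and bounded overlap,
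\[
\sum_{a\ge0}\sum_{x\in X_a^*}e_{a,x}\lesssim\sum_{a\ge0}2^{a(\sigma-p)}\int_{E_{2^{2-a}}}|\nabla f|^p\lesssim\int_{\R^n}|\nabla f|^pd_E^{p-\sigma}\,.\qedhere
\]
\end{proof}

For $\beta<p-1$, the next theorem closes, in $\R^n$, the gap between the sufficient and the necessary conditions of Lehrb\"ack \cite{Leh2}.

\begin{theorem}
Let $1\le p<\infty$ and $\beta<p-1$. Let $G\subsetneq\R^n$ be open and $E=\R^n\setminus G$. Then
\begin{equation}\label{e.weighted}
\int_G|f|^pd_E^{\beta-p}\,dy\le C\int_G|\nabla f|^pd_E^\beta\,dy
\end{equation}
holds for all $f\in C_0^\infty(G)$ if and only if $E\in\dot\D(n-p+\beta)$.
\end{theorem}

\begin{proof}
Put $\sigma=p-\beta>1$, and suppose that $E\in\dot\D(n-\sigma)$. If $\beta<0$, apply Lemma \ref{l.weight} to $\lambda^{-1}E$ and $f(\lambda\,\cdot)$, and let $\lambda\to\infty$. If $\beta\ge0$, we use a substitution from \cite{Leh1}. Theorem \ref{t.classical} with the exponent $\sigma$ applies, by approximation, to the Lipschitz function $|f|^{p/\sigma}$. With H\"older's inequality, this gives
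\[
\int_G|f|^pd_E^{-\sigma}\lesssim\int_G|f|^{\beta}|\nabla f|^\sigma\le\bigg(\int_G|f|^pd_E^{-\sigma}\bigg)^{\beta/p}\bigg(\int_G|\nabla f|^pd_E^\beta\bigg)^{\sigma/p},
\]
and \eqref{e.weighted} follows.

Conversely, assume \eqref{e.weighted}. Let $x\in E$ and $0<t<r<\infty$. Take $f=\varphi^{M+1}(1-\psi)$, with $\varphi,\psi$ from \eqref{e.cutoff} and an integer $M\ge1$ such that $Mp+\beta\ge0$. In $G$ we have
\[
|\nabla f|^pd_E^\beta\lesssim r^{-p}\varphi^{Mp}(1-\psi)^pd_E^\beta+t^{-\sigma}\chi_{B(x,2r)\cap E_t}\,.
\]
Where $\varphi\ge\kappa d_E/r$, the first term on the right is at most $\kappa^{-p}f^pd_E^{-\sigma}$. For a large constant $\kappa$, this part is absorbed in the left-hand side of \eqref{e.weighted}. Elsewhere the first term is at most $C(\kappa)r^{-\sigma}\chi_{B(x,2r)}$. Thus \eqref{e.T0} holds for all radii, and Proposition \ref{p.dich} with scaling gives $E\in\dot\D(n-\sigma)$.
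\end{proof}

\begin{theorem}\label{t.higher}
Let $1\le p<\infty$, $0<q\le\infty$ and $s>0$. Suppose that $E\in\D(n-(s-j)p)$ for $j=0$ and for all integers $1\le j\le s-1/p$. Then \eqref{e.hardy} holds for all $f\in C_0^\infty(\R^n\setminus E)$.
\end{theorem}

\begin{proof}
For $s<1+1/p$ this is Theorem \ref{t.main}. If $s\ge1+1/p$, the hypothesis also holds for $s-1$, and by induction we may assume \eqref{e.hardy} for $s-1$. We apply it to the partial derivatives of $f$. By Lemma \ref{l.weight},
\[
\int_{\R^n}|f|^pd_E^{-sp}\lesssim\|f\|_p^p+\int_{\R^n}|\nabla f|^pd_E^{-(s-1)p}\lesssim\|f\|_p^p+\|\nabla f\|^p_{F^{s-1}_{pq}}\lesssim\|f\|^p_{F^s_{pq}}\,.\qedhere
\]
\end{proof}

For example, an Ahlfors $\lambda$-regular set belongs to $\D(\alpha)$ for every $\alpha\ne\lambda$. By Theorem \ref{t.higher}, it admits \eqref{e.hardy} whenever $p\ge1$ and $s-(n-\lambda)/p$ is not a non-negative integer.

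\end{document}
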